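\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\eq}{\operatorname{eq}}
\newcommand{\ins}{\operatorname{int}}
\newcommand{\aut}{\operatorname{aut}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}

\title{Extremal Subgraphs of Random Graphs:\\ All Color-Critical Graphs, and the Critical Window}
\author{Claude}
\date{Autonomous unpublished manuscript}

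\begin{document}
\maketitle

\begin{abstract}
For every graph $H$ of chromatic number $r+1\ge3$ with a color-critical edge, we determine the threshold above which every maximum $H$-free subgraph of $G_{n,p}$ is $r$-partite. It either has order $n^{-1/m_2(H)}$, or exceeds this by a power of $\log n$. In the second case it is sharp and we find the constant. Earlier results required $H$ to be strictly 2-balanced, and Hoshen, Samotij and Zhukovskii posed the problem of removing this assumption.

For strictly 2-balanced $H$ we also find the limiting probability inside the critical window. For instance, if $np^2=3\log n+3\log\log n+x$, then the probability that every maximum triangle-free subgraph of $G_{n,p}$ is bipartite tends to $\exp(-\frac{3\sqrt3}{8}e^{-x/2})$.
\end{abstract}

\section{Introduction}

An edge of a graph $H$ is \emph{critical} if deleting it lowers the chromatic number. Throughout, $H$ is a fixed graph with a critical edge, no isolated vertices, and chromatic number $r+1\ge3$. Extending the theorems of Mantel and Tur\'an, Simonovits~\cite{Sim} showed that the maximum $H$-free subgraphs of a large complete graph are $r$-partite. We ask how dense a random graph must be to behave in the same way.

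Write $t(G)$ and $b(G)$ for the largest number of edges in an $H$-free and in an $r$-partite subgraph of $G$, respectively. We study two properties, of which the second implies the first:
\[
\cP_0:\ t(G)=b(G),\qquad\qquad \cP_1:\ \text{every maximum $H$-free subgraph of $G$ is $r$-partite.}
\]
For triangles, Babai, Simonovits and Spencer~\cite{BSS} proved that $G_{n,p}$ has $\cP_0$ a.a.s.\ (with probability tending to 1) when $p\ge\frac12-\delta$, for some $\delta>0$. Brightwell, Panagiotou and Steger~\cite{BPS} obtained $\cP_1$ for all cliques and $p\ge n^{-c}$, with $c=1/250$ for triangles. They expected such a result to hold for every graph with a critical edge. DeMarco and Kahn~\cite{DK1,DK2} then found the order of the threshold for cliques.

To describe what is known today, let
\[
m=m_2(H):=\max\Big\{\frac{e_J-1}{v_J-2}: J\subseteq H,\ v_J\ge3\Big\}>1,
\]
and call a subgraph $J$ \emph{tight} if it attains this maximum. The graph $H$ is \emph{strictly 2-balanced} if its only tight subgraph is $H$ itself. The following theorem combines results of Hoshen and Samotij~\cite{HS} and of Hoshen, Samotij and Zhukovskii~\cite{HSZ}. An analogue for the Fano plane appears in~\cite{Hos}.

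\begin{theorem}\label{thm:old}
Let $H$ be strictly 2-balanced. There is an explicit $c_H>0$ such that, with $\hat p=c_Hn^{-1/m}(\log n)^{1/(e_H-1)}$ and any fixed $\eps>0$, a.a.s.\ $G_{n,p}$ has $\cP_1$ if $p\ge(1+\eps)\hat p$, and a.a.s.\ does not if $n^{-1}\ll p\le(1-\eps)\hat p$.
\end{theorem}

The extension to graphs that are not strictly 2-balanced is posed as an open problem in~\cite{HSZ}. Our answer requires some definitions. For a critical edge $f$, set
\[
a_f:=\min\{e_J-1: J\text{ is tight and }f\in J\},\qquad a:=\max_f a_f,
\]
where $\min\emptyset=\infty$. Suppose that $a<\infty$. A \emph{frame} is a triple $(u,v,c)$, where $uv$ is a critical edge with $a_{uv}=a$, and $c$ is a proper $r$-coloring of $H-uv$ with $c(u)=c(v)=1$. Its \emph{blocks} are the tight subgraphs that contain $uv$ and have $a+1$ edges, colored by $c$ and rooted at $(u,v)$. Each block has $\ell:=a/m$ vertices besides the roots. Two blocks have the same \emph{type} if some isomorphism between them preserves the colors and the ordered roots. Let $\aut(\tau)$ be the number of such automorphisms of a block of type $\tau$. Call a set of types a \emph{cover} if every frame has a block whose type is in the set, and put
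\[
\gamma:=r^{-\ell}\min_{\cT\text{ a cover}}\ \sum_{\tau\in\cT}\frac1{\aut(\tau)},\qquad
\Lambda:=\gamma n^{\ell}p^{a},\qquad
p_H:=\Big(\frac{2-1/m}{\gamma}\log n\Big)^{1/a}n^{-1/m}.
\]

\begin{theorem}\label{thm:main}
Let $H$ be any graph with a critical edge and $\chi(H)\ge3$.
\begin{itemize}
\item[(i)] If $a<\infty$, then for every $\eps>0$ and $s\in\{0,1\}$,
\[
\lim_{n\to\infty}\Pr[G_{n,p}\in\cP_s]=
\begin{cases}0,&\text{if }n^{-1}\ll p\le(1-\eps)p_H,\\ 1,&\text{if }p\ge(1+\eps)p_H.\end{cases}
\]
\item[(ii)] If $a=\infty$, then there are $c,C>0$ such that this limit is $0$ for $n^{-1}\ll p\le cn^{-1/m}$, and $1$ for $p\ge Cn^{-1/m}$.
\end{itemize}
\end{theorem}

In particular the expectation of Brightwell, Panagiotou and Steger is correct. If $H$ is strictly 2-balanced, the only cover is the set of all types, and we recover Theorem~\ref{thm:old}. Every book $K_{1,1,k}$ has the same threshold $\sqrt{3\log n/n}$ as the triangle. A triangle and a $K_{4,4}$ sharing a vertex form a graph with $a=\infty$, whose threshold has order $n^{-2/5}$. In case (ii) we obtain only the order of magnitude, and we do not know whether the threshold is sharp.

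The exponent $a$, and the distinction between the two cases, first appeared in work of Engelberg, Samotij and Warnke~\cite{ESW}. They determined, up to a constant factor, the number of edges at which a uniformly random $H$-free graph becomes $r$-partite.

Our second result sharpens Theorem~\ref{thm:old} for the graphs that it does cover, which include all cliques and odd cycles.

\begin{theorem}\label{thm:window}
Let $H$ be strictly 2-balanced and $s\in\{0,1\}$. For every $p=p(n)\gg n^{-1}$,
\[
\Pr[G_{n,p}\in\cP_s]=e^{-\lambda_s}+o(1),\qquad\text{where}\quad\lambda_s:=\frac{n^2p}{2r}(1+\Lambda)^se^{-\Lambda}.
\]
\end{theorem}

For $H=K_{r+1}$ we have $\Lambda=(n/r)^{r-1}p^{\binom{r+1}2-1}$. The property considered in~\cite{BSS} and the one considered in~\cite{BPS} thus have different critical windows.

\begin{corollary}
Let $H=K_3$ and fix $x\in\mathbb R$. If $np^2=3\log n+\log\log n+x$, then $\Pr[G_{n,p}\in\cP_0]\to\exp(-\frac{\sqrt3}4e^{-x/2})$. If $np^2=3\log n+3\log\log n+x$, then $\Pr[G_{n,p}\in\cP_1]\to\exp(-\frac{3\sqrt3}8e^{-x/2})$.
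\end{corollary}

We now describe the approach. As in~\cite{HS,HSZ}, the basic obstruction is an edge inside a part of a maximum cut that can be added to the cut without creating $H$. For a fixed cut, the cheapest way for this to happen is that the edge lies in no block of any type in some cover. This has probability about $e^{-\Lambda}$, and $p_H$ is where $\Lambda\approx\log(n^2p)$.

There are two difficulties in showing that nothing else goes wrong. First, estimates for one cut must be transferred to all nearly maximum cuts. DeMarco and Kahn~\cite{DK2}, and then Hoshen and Samotij~\cite{HS}, did this by long switching arguments. Theorem~\ref{thm:transfer} is a result of the same kind that assumes nothing about the subgraphs being counted. Its proof is a short induction, in which we prescribe the parts of a few vertices. Second, Janson's inequality applied to copies of $H$ need not give the right constant when a frame has several blocks. We therefore build a maximal well-spread packing of blocks, and show that either it can be enlarged or it extends to a copy of $H$.

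\medskip\noindent{\bf Outline of the Paper.}
Section~\ref{sec:prelim} contains notation and standard estimates. In Section~\ref{sec:finding} we attach a near-optimal partition to each maximum $H$-free subgraph, and in Section~\ref{sec:cuts} we prove the transfer theorem. Theorems~\ref{thm:main} and~\ref{thm:window} are proved in Sections~\ref{sec:main} and~\ref{sec:window}.

\section{Preliminaries \& Notation}\label{sec:prelim}

We write $G=G_{n,p}$ and $h=v_H$, take $n$ to be large, and identify graphs with their edge sets when convenient. A \emph{partition} is a map $\Pi:[n]\to[r]$, and a \emph{partial partition} is such a map defined on a subset of $[n]$. A pair of vertices is \emph{across} or \emph{inside} $\Pi$ according as its ends get different or equal colors. The set of pairs inside $\Pi$ is $\ins(\Pi)$, and $e(G;\Pi)$ is the number of edges across $\Pi$. For a family $\cC$ of partitions and $\Pi\in\cC$, let
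\[
b_\cC(G):=\max_{\Pi'\in\cC}e(G;\Pi'),\qquad\gap_\cC(G;\Pi):=b_\cC(G)-e(G;\Pi).
\]
Members of gap zero are \emph{$\cC$-optimal}. We omit $\cC$ when it is the family of all partitions, and let $\Pi^*$ be the first optimal partition in a fixed order. A partition is \emph{$\beta$-balanced} if its parts have size $(1\pm\beta)n/r$. A partial partition is \emph{$\alpha$-large} if its $r$ parts have size at least $(1-\alpha)n/r$.

Besides the inequalities of Chernoff and Harris, we use that of Janson~\cite{Jan}; see also~\cite[Theorem 2.14]{JLR}.

\begin{lemma}\label{lem:janson}
Let $(K_i)$ be a finite family of nonempty edge sets, with repetitions allowed, and let $X$ be the number of indices $i$ with $K_i\subseteq G$. Put $\mu=\E X$ and $\Delta=\sum p^{|K_i\cup K_j|}$, summed over the ordered pairs $(i,j)$, including $i=j$, with $K_i\cap K_j\ne\emptyset$. For $0\le x\le1$,
\[
\Pr[X\le x\mu]\le\exp\big(-(1-x+x\log x)\mu^2/\Delta\big).
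\]
\end{lemma}

To bound $\Delta$, let $\psi,\psi'$ be independent random injections of isomorphic graphs $J,J'$, with at most $h$ vertices, into $[n]$. Let $\rho$ be the probability that two independent samples of $\psi$ coincide, and define $\rho'$ likewise. Applying the Cauchy--Schwarz inequality for each isomorphism gives
\begin{equation}\label{eq:cs}
\Pr[\psi(J)=\psi'(J')]\le h!\sqrt{\rho\rho'}.
\end{equation}

Set $\theta:=pn^{1/m}$. For $J\subseteq H$ with at least one edge, let
\[
g(J):=v_J-2-\frac{e_J-1}m\ge0,\qquad\kappa(J):=n^{v_J-2}p^{e_J-1}=\theta^{e_J-1}n^{g(J)}.
\]
Then $g(J)=0$ exactly when $J$ is tight or a single edge. Let $g_0$ be the least positive value of $g$. If $J'\subseteq J$, the expected number of extensions in $G$ of a given copy of $J'$ to a copy of $J$ is $O(\kappa(J)/\kappa(J'))$. Since $m>1$, tight graphs have minimum degree at least 2.

\begin{lemma}\label{lem:blocks}
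Distinct blocks of a frame $(u,v,c)$ share only the vertices $u$ and $v$. The union $B$ of all its blocks has $g(B)=0$.
\end{lemma}
\begin{proof}
For blocks $B_1\ne B_2$ we have $g(B_1\cap B_2)+g(B_1\cup B_2)=0$, so $g(B_1\cap B_2)=0$. The intersection contains $uv$ and has fewer than $a+1$ edges. It is therefore not tight, and must be the edge $uv$. Hence $g(B)=\sum g(B_i)=0$.
\end{proof}

Let $\sigma:=(1-1/m)/10$. A \emph{core} of a graph is a collection of $r$ disjoint vertex sets, each of size at least $n/r-n^{1-\sigma}$, such that every partition of gap at most $n^\sigma$ has one of them inside each part. We fix one core for each graph that has any. Deleting at most $n^\sigma$ edges that join different classes of the core does not change the set of optimal partitions. Indeed, all partitions of gap at most $n^\sigma$ lose all these edges, and the others are too far behind.

We write $d(x,x')$ for the number of common neighbors of $x$ and $x'$.

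\begin{proposition}\label{prop:typical}
Let $\theta\ge1/\log n$. For every $\eps'>0$ there is $\beta_1>0$ such that the following hold a.a.s.
\begin{itemize}
\item[(P1)] All degrees are at most $2np$, and every set $U$ spans $p|U|^2/2+o(n^2p)$ edges.
\item[(P2)] For all $Y\subseteq[n]$ with $|Y|\le\beta_1n$ and all $1\le j\le h$,
\[
\sum_{x\ne x'\in Y}d(x,x')^j\le\eps'|Y|(np)^2\max\{1,np^2\}^{j-1}.
\]
\item[(P3)] If $\theta\le\log n$, every edge lies in at most $n^{o(1)}$ copies of tight subgraphs of $H$.
\item[(P4)] If $\theta\le\log n$, then $G$ has a core.
\end{itemize}
\end{proposition}

Every graph has $b(G)\ge(1-1/r)e(G)$. So (P1) implies, for fixed $\beta_0>0$, that
\begin{equation}\label{eq:bal}
\text{every partition of gap at most $\beta_0n^2p$ is $2r\sqrt{\beta_0}$-balanced.}
\end{equation}

\begin{proof}
Note that $np\ge n^{9\sigma}$. Property (P1) follows from Chernoff's inequality.

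For (P2), put $w=\max\{1,np^2\}$. We claim that a.a.s., for all $x$ and all $1\le i\le2h$,
\[
\sum_{x'\ne x}d(x,x')^i=O\big((np)^2w^{i-1}\big).
\]
If $np^2\ge\log^2n$, all codegrees are a.a.s.\ at most $2np^2$, which suffices. Otherwise they are a.a.s.\ at most $3\log^2n$, so the neighbors of $x$ contribute $o((np)^2)$. Given a neighborhood of $x$ of size at most $2np$, the remaining codegrees are independent binomials with $i$th moment $O(np^2w^{i-1})$. Truncating them at $3\log^2n$ and applying Chernoff's inequality proves the claim.

By the matrix Bernstein inequality~\cite{Tro}, the adjacency matrix $A$ a.a.s.\ has $\|A-\E A\|=o(np)$. Hence
\[
\sum_{x,x'\in Y}d(x,x')=\|A\mathbf 1_Y\|^2\le|Y|(np)^2\big(\sqrt{|Y|/n}+o(1)\big)^2.
\]
Now (P2) follows from $\sum d^j\le(\sum d)^{1/2}(\sum d^{2j-1})^{1/2}$.

For (P3), let $J$ be tight, and let $X_e$ count the copies of $J$ through a pair $e$ in $G+e$. Every $J'\subseteq J$ with an edge has $\kappa(J)/\kappa(J')\le(\log n)^{e_H}$. Adding copies one at a time gives $\E X_e^i=O((\log n)^{ie_H})$ for each fixed $i$. Apply Markov's inequality with $i$ large.

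For (P4) we use~\cite[Corollary 2.2]{HSZ}. For $0<\alpha<1/(r^2+r)$, an integer $d\ge0$, and $1\le M\le\frac12\binom n2$, it gives the following. With probability
\[
1-O\big(\alpha^{-1}((d+1)(n/M)^{1/2}+(n/M)^{1/4})\big),
\]
the uniform random graph $G_{n,M}$ has $r$ disjoint sets of size at least $n/r-\alpha n$, none of which is split by a partition of gap at most $d$. Condition on $e(G)=M$, and take $\alpha=n^{-\sigma}$ and $d=\lfloor n^\sigma\rfloor$. The sets lie in different parts by~\eqref{eq:bal}.
\end{proof}

\section{Finding a Near-Optimal Partition}\label{sec:finding}

We start from the stability theorem of Conlon and Gowers~\cite{CG}, as extended to all $H$ by Samotij~\cite{Sam}.

\begin{theorem}\label{thm:stab}
For every $\beta_0>0$ there is $C$ such that, if $p\ge Cn^{-1/m}$, then a.a.s.\ every maximum $H$-free subgraph of $G$ can be made $r$-partite by deleting at most $\beta_0n^2p$ edges.
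\end{theorem}

Let $F$ be a maximum $H$-free subgraph of $G$ that is not $r$-partite, and let $\Pi$ maximize $e(F;\Pi)$. Let $I$ be the set of edges of $F$ inside $\Pi$, and put $k=|I|\ge1$. Let $T$ be the set of edges of $G\setminus F$ across $\Pi$. Since $t(G)=e(G;\Pi)-|T|+k$, we have
\begin{equation}\label{eq:budget}
\gap(G;\Pi)+|T|\le k,\qquad\text{with strict inequality if }t(G)>b(G).
\end{equation}
The next dichotomy, including the use of Vizing's theorem, follows~\cite{HS}.

\begin{lemma}\label{lem:dich}
Fix $\eta>0$ and $L\ge1$, and assume (P1) and $np\gg\log n$. After renumbering the parts, one of the following holds.
\begin{itemize}
\item[(H)] There is a set $Y$ with $k/(4np)\le|Y|\le2k/(\eta np)$, each vertex of which has at least $\eta np$ neighbors in $F$ in every part of $\Pi$.
\item[(L)] There is $Q\subseteq I$, inside part 1, with $q=\lceil Lk/\log n\rceil$ edges and maximum degree at most $D:=5rL\eta np/\log n$.
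\end{itemize}
\end{lemma}
\begin{proof}
Let $Y$ be the set of vertices of degree more than $\eta np$ in $I$. By the choice of $\Pi$, each of them has more than $\eta np$ neighbors in $F$ in every part. If half of the edges of $I$ meet $Y$, then (H) holds. Otherwise some part contains at least $k/2r$ edges of $I$ that avoid $Y$, and these split into at most $2\eta np$ matchings. The largest $\lceil4rL\eta np/\log n\rceil$ of the matchings (or all of them, if there are fewer) contain at least $q$ edges.
\end{proof}

\section{On Near-Optimal Partitions}\label{sec:cuts}

A \emph{test} is a pair $(K,c)$, where $K$ is a graph with at least one edge on at most $h$ vertices of $[n]$, and $c$ is a proper $r$-coloring of $K$. Let $\cF$ be a nonempty finite multiset of tests, and put $\mu:=\sum_{(K,c)\in\cF}p^{e_K}$. For a partial partition $S$, let $X(G,S)$ be the number of tests in $\cF$ such that $K\subseteq G$ and $S$ extends $c$.

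\begin{theorem}\label{thm:transfer}
Given $r$, $h$, $p_0<1$ and $0<\alpha,\delta<\frac14$, there are $\beta>0$ and $C_0>1$ such that the following holds for large $n$ and $n^{-1}\log^2n\le p\le p_0$. Let $\cF$ be as above, and let $\cC$ be the family of $\beta$-balanced partitions that extend a given partial partition $S_0$. Suppose that
\[
\Pr\big[X(G_{n,(1-\delta)p},S)<\delta\mu\big]\le\xi\quad\text{for every $\alpha$-large $S$ extending $S_0$.}
\]
For $d\ge0$, let $\cE_d$ be the event that there are $\Pi\in\cC$ and a set $T$ of pairs with $\gap_\cC(G;\Pi)\le d$, $|T|\le d$ and $X(G\setminus T,\Pi)=0$. Then
\[
\Pr[\cE_d]\le C_0^{d+1}\big(\xi+e^{-n^2p/C_0}\big).
\]
\end{theorem}

Step 1 below develops the comparison between adding and deleting an edge from~\cite{BPS}; see also~\cite{DK2,HSZ}. The use of Harris's inequality in Step 3 is due to DeMarco and Kahn~\cite{DK2}, following the use of the FKG inequality in~\cite{BPS}.

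\begin{proof}
We may take $d$ to be an integer. Let $R$ contain each pair with probability $1-\delta$, independently of the other pairs and of $G$. For $\cD\subseteq\cC$, let $\cA_j(\cD)$ be the event that some $\Pi\in\cD$, called a \emph{witness}, has $\gap_\cD(G;\Pi)\le j$ and $X(G\cap R,\Pi)=0$. Put
\[
P_j:=\max_{\cD\subseteq\cC}\Pr[\cA_j(\cD)],
\]
so that $P_{-1}=0$. A set of at most $d$ pairs avoids $R$ with probability at least $\delta^d$. Hence $\Pr[\cE_d]\le\delta^{-d}P_d$.

Call $G$ \emph{regular} if, for every division of $[n]$ into any number of classes, the number of edges inside the classes is at least $p$ times the number of pairs inside them, minus $\beta n^2p$. By Chernoff's inequality, $G$ is irregular with probability $\pi\le n^ne^{-\beta^2n^2p}\le e^{-\beta^2n^2p/2}$. It therefore suffices to prove
\begin{equation}\label{eq:rec}
P_j\le C(P_{j-1}+\xi+\pi).
\end{equation}
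Here and below $C$ denotes constants that depend only on $r,h,p_0,\alpha,\delta$. Fix a family $\cD$ attaining $P_j$, and write $\cA=\cA_j(\cD)$.

\medskip\noindent{\bf Step 1: the optimal partitions nearly agree.}
Let $\eq(G)$ be the set of pairs that are inside every $\cD$-optimal partition. It is a disjoint union of cliques, whose vertex sets we call \emph{classes}. With $N=n^2/2r$, we have $|\eq(G)|\le(1+\beta)N$. Call $G$ \emph{rigid} if $|\eq(G)|\ge(1-\frac\alpha{2r})N$.

Suppose that $\cA$ holds, choose a witness $\Pi$, and delete an edge $e\in G\cap\ins(\Pi)$. If $b_\cD$ decreases, then $(G-e,R)\in\cA_{j-1}(\cD)$. If it does not, then $(G-e,R)\in\cA$ and $e\in\eq(G-e)$. The graph $G$ is $p/(1-p)$ times as likely as $G-e$, so
\[
\E\big[\mathbf 1_\cA\,|G\cap\ins(\Pi)|\big]\le\frac p{1-p}\Big(\E\big[\mathbf 1_\cA\,|\eq(G)\setminus G|\big]+n^2P_{j-1}\Big).
\]
For regular $G$ we have $|G\cap\ins(\Pi)|\ge p(N-2\beta n^2)$ and $|\eq(G)\setminus G|\le(1-p)|\eq(G)|+\beta n^2$. Substituting and dividing by $pN$ gives
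\[
\frac\alpha{2r}\Pr[\cA,\ G\text{ not rigid}]\le C(\beta P_j+P_{j-1}+\pi).
\]
Thus, for $\beta$ small enough,
\begin{equation}\label{eq:step1}
P_j\le2\Pr[\cA,\ G\text{ rigid}]+C(P_{j-1}+\pi).
\end{equation}

If some part of a $\cD$-optimal partition contains no class of size at least $(1-\alpha)n/r$, then $|\eq(G)|\le(1+\beta)(1+\beta-\alpha/r)N$. For small $\beta$ this is impossible when $G$ is rigid. So a rigid graph has exactly $r$ such \emph{big} classes, and every $\cD$-optimal partition has one in each part.

\medskip\noindent{\bf Step 2: fixing the order of the parts.}
The \emph{backbone} of a nonempty family $\cD'$ is the partial partition given by the vertices on which all $\cD'$-optimal partitions agree. Choose vertices $w_1,\dots,w_r$ and colors $i_1,\dots,i_r$ uniformly and independently. Let $\cD'$ consist of the members of $\cD$ that give $w_l$ color $i_l$ for every $l$.

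Suppose that $\cA$ holds and $G$ is rigid. With probability at least $(2r^2)^{-r}$, the $w_l$ lie in distinct big classes and the witness belongs to $\cD'$. If then $b_{\cD'}<b_\cD$, the event $\cA_{j-1}(\cD')$ holds. Otherwise every $\cD'$-optimal partition is $\cD$-optimal, so the backbone of $\cD'$ is $\alpha$-large. By averaging, some fixed $\cD'$ satisfies
\begin{equation}\label{eq:step2}
\Pr[\cA,\ G\text{ rigid}]\le C\big(P_{j-1}+\Pr[\cA_j(\cD'),\ \text{the backbone of $\cD'$ is $\alpha$-large}]\big).
\end{equation}

\noindent{\bf Step 3: comparing the witness with the backbone.}
Let $S^*$ be the backbone of $\cD'$, and fix an $\alpha$-large $S$ extending $S_0$. The event $S^*=S$ is preserved by adding edges across $S$, as this does not change the set of $\cD'$-optimal partitions. The event $X(G\cap R,S)<\delta\mu$ is decreasing in $G$, and involves only pairs across $S$. Condition on $R$ and on the other pairs, apply Harris's inequality, and average. The two events occur together with probability at most $\xi\Pr[S^*=S]$. Summing over $S$,
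\begin{equation}\label{eq:step3}
\Pr[S^*\text{ is $\alpha$-large},\ X(G\cap R,S^*)<\delta\mu]\le\xi.
\end{equation}

Next fix a test $(K,c)$. Suppose that $\cA_j(\cD')$ holds, $K\subseteq G\cap R$, and $S^*$ extends $c$. A witness must then restrict to some coloring $c'\ne c$ of $V(K)$. Let $\cD''$ consist of the members of $\cD'$ that extend $c'$. None of them is $\cD'$-optimal, so the witness has gap at most $j-1$ in $\cD''$. Deleting $K$ affects all members of $\cD''$ equally, so $(G\setminus K,R)\in\cA_{j-1}(\cD'')$. Our supposition therefore has probability at most $r^h(p/(1-p))^{e_K}P_{j-1}$. Summing over the tests,
\[
\delta\mu\Pr[\cA_j(\cD'),\ X(G\cap R,S^*)\ge\delta\mu]\le C\mu P_{j-1}.
\]
Together with \eqref{eq:step1}--\eqref{eq:step3}, this proves~\eqref{eq:rec}.
\end{proof}

Let $W$ be a graph whose vertices are all colored by $S_0$. Deleting an edge of $W$ from $G$ affects all members of $\cC$ equally, and so preserves $\cE_d$. Consequently
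\begin{equation}\label{eq:W}
\Pr[W\subseteq G,\ \cE_d]\le p^{e_W}C_0^{d+1}\big(\xi+e^{-n^2p/C_0}\big).
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Above the threshold}

There is $\eps_H>0$ such that every large graph of minimum degree at least $(1-\eps_H)n$ has $\cP_1$. This is a result of Alon, Shapira and Sudakov~\cite{ASS}, in the form given in~\cite[Theorem 1.6]{HS}. We may therefore assume that $p\le p_0$, for a constant $p_0<1$. We prove slightly more than is needed here, for use in Section~\ref{sec:window}.

\begin{proposition}\label{prop:upper}
Let $p\le p_0$, and let $F$ and $k\ge1$ be as in Section~\ref{sec:finding}. If $a=\infty$ and $\theta$ exceeds a suitable constant, then a.a.s.\ no such $F$ exists. If $a<\infty$, $p\ge p_H/2$ and $0<\eps_0\le1$ is fixed, then a.a.s.\ no such $F$ satisfies
\begin{equation}\label{eq:cond}
\Lambda\ge\log(n^2p/k)+\eps_0\log n.
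\end{equation}
\end{proposition}

If $p\ge(1+\eps)p_H$, then~\eqref{eq:cond} holds for all $k\ge1$ with a suitable $\eps_0$. So the proposition gives both assertions of Theorem~\ref{thm:main} in which the limit is 1.

Most of our tests come from the following construction. Let $W$ be a graph colored by $S_0$. Let $H'\subseteq H$ have at least one edge and a proper $r$-coloring $c$. Let $A\subseteq V(H)$ contain the ends of all edges of $H\setminus H'$. Let $\phi:A\to V(W)$ be a random injection, with rational probabilities, that maps $H\setminus H'$ into $W$ and satisfies $S_0\circ\phi=c$ on $A\cap V(H')$. Extend $\phi$ uniformly at random to an injection $\psi:V(H)\to[n]$. Let $\cF$ consist of the tests $(\psi(H'),c\circ\psi^{-1})$, with multiplicities proportional to their probabilities. Then no $H$-free graph containing $W$ contains a member of $\cF$.

For $U\subseteq A$, let $\rho(U)$ be the probability that two independent samples of $\phi$ agree on $U$. Put
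\[
\Gamma:=\sum_J\frac{\rho(V(J)\cap A)}{n^{|V(J)\setminus A|}p^{e_J}},
\]
summed over the nonempty $J\subseteq H'$ without isolated vertices.

\begin{lemma}\label{lem:ext}
If $\delta$ is small enough in terms of $H$, then this $\cF$ satisfies the hypothesis of Theorem~\ref{thm:transfer} with $\xi=\exp(-c_1/\Gamma)$, where $c_1>0$ depends only on $H$.
\end{lemma}
\begin{proof}
An $\alpha$-large $S\supseteq S_0$ extends the colorings of at least a $(2r)^{-h}$ fraction of the tests. So $X(G_{n,(1-\delta)p},S)$ has mean at least $2^{-e_H}(2r)^{-h}\mu\ge2\delta\mu$. Classifying pairs of tests by their common edges and using~\eqref{eq:cs}, we get $\Delta=O(\mu^2\Gamma)$. Apply Lemma~\ref{lem:janson} with $x=\frac12$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Put $\eps=\eps_0/100$, taking $\eps_0=1$ if $a=\infty$. We choose constants in the order
\[
L_1,\quad\alpha\text{ and }\delta,\quad\beta\text{ and }C_0,\quad L,\quad\delta_1,\quad\nu,\quad\eta,\quad\eps',\quad\beta_0,\quad\theta_0.
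\]
Here $\beta$ and $C_0$ come from Theorem~\ref{thm:transfer}. The constants $L_1,L,\theta_0$ are large, and the rest are small, in terms of $H$, $\eps$ and their predecessors. Assume $\theta\ge\theta_0$, which is automatic if $a<\infty$. Assume also (P1), (P2) and the conclusion of Theorem~\ref{thm:stab}. Then $k\le\beta_0n^2p$, and $\Pi$ is $\beta$-balanced by~\eqref{eq:budget} and~\eqref{eq:bal}.

To each $F$ we assign a \emph{certificate} $(W,S_0,\cF,d)$ from a list that does not depend on $G$. It will satisfy $W\subseteq F$, $S_0=\Pi|_{V(W)}$, $k\le d$ and $X(F,\Pi)=0$. The graphs $F$ and $G\setminus T$ have the same edges across $\Pi$, so~\eqref{eq:budget} shows that $\cE_d$ holds. It thus suffices to show that the right side of~\eqref{eq:W} sums to $o(1)$ over the list. We follow the cases of Lemma~\ref{lem:dich}.

\medskip\noindent{\bf Case (H).}
Put $y=|Y|\le2\beta_0n/\eta$ and $d=4ynp$, and let $W$ consist of the edges of $F$ that meet $Y$. We list only triples $(Y,W,S_0)$ in which $W$ has degrees at most $2np$, satisfies the inequality of (P2) for $Y$, and gives each vertex of $Y$ at least $\eta np$ neighbors of each color. For given $y$, the sum of $p^{e_W}$ over these triples is at most
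\[
n^y(1+p)^{yn}r^{y(2np+1)}\le e^{4rynp}.
\]

Let $v$ be an end of a critical edge. Take $H'=H-v$ with a proper $r$-coloring $c$, and $A=\{v\}\cup N_H(v)$. Choose $\phi(v)$ uniformly from $Y$. Then map the neighbors of $v$ to distinct uniformly random $W$-neighbors of $\phi(v)$ of the right colors.

Consider $J\subseteq H'$ with $j=|V(J)\cap A|$. If $j=0$, its term in $\Gamma$ is at most $1/(n^2p)$. If $j\ge1$, then, with codegrees taken in $W$,
\[
\rho(V(J)\cap A)\le y^{-2}\Big(\frac2{\eta np}\Big)^{2j}\sum_{x,x'\in Y}d(x,x')^j.
\]
Separating the terms with $x=x'$, we see that the term of $J$ in $\Gamma$ is at most
\[
\frac{O_\eta(1)}{ynp}\left(\frac1{np^j\kappa(J)}+\eps'\,\frac{\max\{1,np^2\}^{j-1}}{(np^2)^{j-1}\kappa(J)}\right).
\]
Here $np^j\kappa(J)=\kappa(J^+)\ge\theta$, where $J^+$ is $J$ together with its $j$ edges to $v$. The coefficient of $\eps'$ is at most 1. This is clear if $j=1$ or $np^2\ge1$, and otherwise it follows from $(np^2)^{j-1}\ge np^j$. Thus
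\[
\Gamma=O_\eta(y/n+1/\theta+\eps')/(ynp).
\]
By the choice of $\eps',\beta_0,\theta_0$, both $c_1/\Gamma$ and $n^2p/C_0$ exceed $(4r+5\log C_0+1)ynp$. The certificates of this case therefore contribute at most $\sum_{y\ge1}2e^{-ynp}=o(1)$.

\medskip\noindent{\bf Case (L).}
Put $M=q\log n$ and $d=M/L\ge k$. Our choice of constants gives
\[
D\log n\le\nu np,\qquad M\le\nu^2n^2p,\qquad C_0^{d+1}\le C_0e^{\eps M},\qquad e^{-n^2p/C_0}\le e^{-4M}.
\]
We list only graphs $Q$ of maximum degree at most $D$ for which these inequalities hold. For given $q$, the sum of $p^q$ over them is at most $(en^2p/q)^q$, and also at most $e^{2M}$. Each edge of $Q$ is oriented from its smaller end to its larger end.

Suppose first that $a=\infty$ or $\theta^a\ge L_1\log n$. Let $f$ be a critical edge with $a_f=a$. Take $W=Q$ and $H'=H-f$, colored so that the ends of $f$ have color 1. Let $A$ be the set of ends of $f$, and let $\phi$ map $f$ to a uniformly random edge of $Q$. According as $J$ contains zero, one or two ends of $f$, its term in $\Gamma$ is at most
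\begin{equation}\label{eq:three}
\frac1{n^2p},\qquad\frac D{qnp}\qquad\text{or}\qquad\frac1{q\,\kappa(J+f)}.
\end{equation}
The first two are at most $\nu/M$, and $\kappa(J+f)\ge\min\{\theta^a,n^{g_0}\}\ge L_1\log n$. Hence $\xi\le e^{-4M}$, and these certificates contribute at most $\sum_{q\ge1}2C_0e^{-M}=o(1)$.

\medskip\noindent{\bf Packing blocks.}
It remains to treat Case (L) when $a<\infty$ and $\theta^a<L_1\log n$. Then $\Lambda=\gamma\theta^a=\Theta(\log n)$. A \emph{copy of type $\tau$ at $e\in Q$} is a colored copy in $K_n$ of a block of type $\tau$, rooted at the oriented edge $e$, with $e$ itself removed. It is a test.

Let $z=\lceil\delta_1\log n\rceil$. A \emph{packing} chooses at most $z$ copies of each type at each $e\in Q$, subject to the following rules. Here $V_e$ consists of the ends of $e$ and all vertices of the copies chosen at $e$.
\begin{itemize}
\item[(a)] Copies at the same edge share only its ends.
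\item[(b)] $|V_e\cap V_{e'}|\le1$ whenever $e\ne e'$.
\item[(c)] No vertex is a non-root vertex of more than $\nu np$ copies.
\end{itemize}
Take a maximal packing whose copies lie in $F$ and are colored as in $\Pi$. Let $W$ be the union of $Q$ and these copies. By (a) and (b), this union is edge-disjoint. So for given $Q$, the sum of $p^{e_W}$ over all packings is at most
\[
p^q\prod_{e,\tau}\sum_{j\le z}\frac{(L_1\log n)^j}{j!}\le p^q\Big(\frac{eL_1}{\delta_1}\Big)^{O(zq)}\le p^qe^{\eps M}.
\]
A type is \emph{full} at $e$ if the packing has $z$ copies of it at $e$. An edge $e$ is \emph{rich} if, for some frame, the types of all its blocks are full at $e$. In each of the two remaining cases, $\cF$ is determined by $Q$ and the packing.

\medskip\noindent{\bf At least $\eps q$ edges are rich.}
In this case implicit constants may depend on $\eps$ and $\delta_1$. One frame $(u,v,c)$ serves $q'=\Omega(q)$ of the rich edges. Let $B$ be the union of its blocks. By Lemma~\ref{lem:blocks}, at each of these edges we can assemble the packed copies into $z'=\Omega(\log n)$ copies of $B$ that share only the roots. Let $\phi$ be uniform among these $q'z'=\Omega(M)$ embeddings. Take $A=V(B)$ and $H'=H\setminus B$; the latter has an edge because $F$ is $H$-free.

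We bound the term of $J$ in $\Gamma$ according to $U=V(J)\cap A$.
\begin{itemize}
\item If $U=\emptyset$, the term is at most $1/(n^2p)\le\nu/M$.
\item If $|U|=1$, the denominator is at least $np$. Also $\rho(U)\le\max\{D/q',\nu np/(q'z')\}$ by (c). The term is $O(\nu/M)$.
\item If $U=\{u,v\}$, then $\rho(U)=1/q'$ and the denominator is $\kappa(J+uv)$. Since $J+uv$ is not a block, this is at least $\min\{\theta^{a+1},n^{g_0}\}$. The term is $O(1/(\theta M))$.
\item Otherwise $U$ contains a non-root vertex and at least one more vertex. Their images determine the edge of $Q$ by (b), and then the embedding by (a). So $\rho(U)=1/(q'z')$. The denominator is $\kappa(B\cup J)/\kappa(B)\ge\theta$, because $g(B)=0$. The term is $O(1/(\theta M))$.
\end{itemize}
As $\theta\to\infty$ and $\nu$ is small, we get $\xi\le e^{-4M}$. These certificates contribute at most $\sum_{q\ge1}2C_0e^{-M}=o(1)$.

\medskip\noindent{\bf Fewer than $\eps q$ edges are rich.}
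At an edge that is not rich, the types that are not full form a cover. Let $\cF$ consist of all copies of such types, at such edges, that could be added to the packing without violating (a)--(c). By maximality, $X(F,\Pi)=0$.

Fix an $\alpha$-large $S\supseteq S_0$. There are at least $(1-o(1))((1-\alpha)n/r)^\ell/\aut(\tau)$ copies of type $\tau$ at $e$ that are colored as in $S$. Such a copy satisfies the rules unless one of the following happens.
\begin{itemize}
\item A non-root vertex lies in a set $V_{e'}$ that meets $V_e$, possibly with $e'=e$. Each vertex is in at most $np$ of these sets, so this excludes $O(z^2np)=o(n)$ vertices.
\item Two non-root vertices lie in the same $V_{e'}$. This excludes $O(qz^2)=o(n^2)$ pairs.
\item A non-root vertex is already at the limit in (c). This excludes $O(M/(\nu np))=O(\nu n)$ vertices.
\end{itemize}
By the definition of $\gamma$, the mean $\mu_S$ of $X(G_{n,(1-\delta)p},S)$ is therefore at least $(1-2\eps)q\Lambda$. Also $\mu=O(q\Lambda)$, with a constant depending only on $H$.

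By (b), the vertex set of a test contains only one edge of $Q$. So distinct tests colored as in $S$ have distinct edge sets, each of size $a$. If two of them overlap, the overlap corresponds in each block to a graph $J$ with fewer than $a$ edges. If $f$ is the root edge of the block, then $J+f$ is not tight, so $\kappa(J+f)\ge n^{g_0}$. All three quantities in~\eqref{eq:three} are thus at most $\nu/M$. Applying~\eqref{eq:cs} to uniformly random embeddings of blocks at uniformly random edges of $Q$, we obtain
\[
\Delta\le\mu_S+O\big((q\Lambda)^2\nu/M\big)\le(1+\eps)\mu_S.
\]
Lemma~\ref{lem:janson}, with $x=\delta\mu/\mu_S=O(\delta)$, shows that we may take $\xi=e^{-(1-4\eps)q\Lambda}$.

Finally, $k\le q\log n$. So by~\eqref{eq:cond} we need list only those $q$ with $\Lambda\ge\log(en^2p/q)+\frac{\eps_0}2\log n$. They contribute at most
\[
\sum_qC_0\Big(\frac{en^2p}q\Big)^qe^{2\eps M}\big(e^{-(1-4\eps)q\Lambda}+e^{-4M}\big)\le\sum_{q\ge1}2C_0n^{-\eps_0q/3}=o(1).\qedhere
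\]
\end{proof}

\subsection{Below the threshold}

We show that a.a.s.\ $t(G)>b(G)$. First let $n^{-1}\ll p\le cn^{-1/m}$, with $c=1/(5r)$, and let $J$ be tight. Every $J'\subseteq J$ with an edge has $\kappa(J')\ge\kappa(J)$. So the number of copies of $J$ has mean at most $cn^2p$ and variance $O(n^2p)$. Deleting an edge from each copy shows that a.a.s.\ $t(G)\ge e(G)-2cn^2p$. By Chernoff's inequality and a union bound, a.a.s.\ $b(G)=(1-1/r+o(1))e(G)$, which is smaller. This completes part (ii).

Now let $a<\infty$ and $cn^{-1/m}\le p\le(1-\eps)p_H$. As in~\cite{HSZ}, we make local changes that preserve the optimal partitions. Let $\cT$ be a cover attaining $\gamma$. For each critical edge $f$ with $a_f<a$, fix a tight $J_f\ni f$ with $a_f+1$ edges. For a pair $e$ inside part 1 of $\Pi^*$, let $\cK(e)$ consist of the following edge sets:
\begin{itemize}
\item the copies at $e$ of the types in $\cT$, colored as in $\Pi^*$;
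\item the sets $K$ across $\Pi^*$ such that $K+e$ is a copy of some $J_f$, with $e$ in the role of $f$.
\end{itemize}
Call an edge $e$ of $G$ inside part 1 \emph{free} if $G$ contains no member of $\cK(e)$. A copy of $H$ formed by $e$ and edges across $\Pi^*$ uses $e$ as a critical edge, and so contains a member of $\cK(e)$. Hence a graph with a free edge has $t(G)>b(G)$.

If $G$ has a core, the parts of $\Pi^*$ have size $(1+o(1))n/r$, and so
\[
\Lambda':=\sum_{K\in\cK(e)}\Big(\frac p{1-p}\Big)^{|K|}\le(1+o(1))\Lambda+O(1+\theta^{a-1})\le\Big(1-\frac\eps2\Big)\log(n^2p).
\]
We will use the following observation. For a fixed graph $G'$, the graphs obtained by adding to it pairwise edge-disjoint members of $\cK(e)$, each disjoint from $G'$, have total probability at most
\begin{equation}\label{eq:reverse}
e^{\Lambda'}\Pr[G=G'].
\end{equation}

Let $\cA$ be the set of graphs that satisfy (P1), (P3) and (P4) and have no free edge. In such a graph, only $n^{2-\sigma+o(1)}p$ edges lie in a copy of a tight graph that has a vertex outside the core. So there are $\Omega(n^2p)$ edges $e$ inside part 1 that lie in no such copy. For each of them, delete a maximal edge-disjoint family of members of $\cK(e)$, obtaining a graph $G'$.

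We have deleted $n^{o(1)}$ edges, all joining different classes of the core. Hence $\Pi^*$ is unchanged, and $e$ is free in $G'$. Any free edge of $G'$ lay in a copy of a tight graph together with a deleted edge. By (P3), $G'$ has only $n^{o(1)}$ free edges, so it arises from at most $n^{o(1)}$ choices of $e$. Summing~\eqref{eq:reverse} over $G'$ and $e$ gives
\[
\Omega(n^2p)\Pr[\cA]\le n^{o(1)}(n^2p)^{1-\eps/2}.
\]
Thus $\Pr[\cA]=o(1)$, and Theorem~\ref{thm:main} is proved.\qed

\section{The Critical Window}\label{sec:window}

Let $H$ be strictly 2-balanced. If $p/p_H$ is bounded away from 1, then $\lambda_s\to\infty$ below the threshold and $\lambda_s\to0$ above it, so Theorem~\ref{thm:window} follows from Theorem~\ref{thm:main}. Passing to subsequences, we may assume that $p=(1+o(1))p_H$. Then
\[
\Lambda=\Theta(\log n),\qquad n^2pe^{-\Lambda}=n^{o(1)}.
\]
Fix $\zeta>0$ small in terms of $H$, and call a partition \emph{near-optimal} if its gap is at most $n^\zeta$.

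For a pair $e$ inside $\Pi$, a \emph{completion} of $e$ is a set $K$ of pairs across $\Pi$ such that $K+e$ is a copy of $H$. Let $X(e,\Pi)$ be the number of completions contained in $G$. If the parts of $\Pi$ have size $n/r+O(n^{1-\sigma})$, its mean is $\Lambda+o(1)$. We consider two counts:
\begin{itemize}
\item $N$ is the number of edges $e$ that are inside some near-optimal $\Pi$ with $X(e,\Pi)\le s$;
\item $N^*\le N$ is the number of edges $e$ that are inside every optimal partition and have $X(e,\Pi^*)\le s$.
\end{itemize}
We will show that these counts decide $\cP_s$. When $\lambda_s$ is bounded, they are a.a.s.\ equal and asymptotically Poisson.

\subsection{A first moment bound}

Let $U$ be a graph of bounded size on a subset of $[n]$, with an $r$-coloring $c$, and let $Q\subseteq U$ consist of $q\le2$ monochromatic edges. Call a near-optimal partition \emph{exceptional} if it extends $c$, and every completion in $G$ of an edge of $Q$ shares an edge with $U$. Each near-optimal partition labels the classes of the core in one of $r!$ ways. Let $Z$ be the number of labellings given by exceptional partitions. We set $Z=0$ if $G$ has no core or $U\not\subseteq G$.

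\begin{lemma}\label{lem:first}
We have $\E Z\le(1+o(1))\,r!\,r^{-v_U}p^{e_U}e^{-q\Lambda}$.
\end{lemma}
\begin{proof}
Condition on $U\subseteq G$. For a tuple $w=(w_1,\dots,w_r)$ of distinct vertices outside $U$, let $\cC_w$ be the family of partitions that extend $c$ and give each $w_i$ color $i$. Let $\cN_w$ be the event that $\cC_w$ has a near-optimal member. Let $S(w)$ be the partial partition on which all members of $\cC_w$ with $\gap_{\cC_w}\le n^\zeta$ agree.

Let $S\supseteq c$ have all parts of size at least $n/r-n^{1-\sigma}$. Let $\cE(S)$ be the event that no $e\in Q$ has a completion in $G$ that is across $S$ and meets $V(U)$ only in the ends of $e$. For these completions $\mu=q\Lambda+o(1)$, and $\Delta=\mu+o(1)$ by~\eqref{eq:cs} and~\eqref{eq:three}. So $\Pr[\cE(S)]\le(1+o(1))e^{-q\Lambda}$.

The event $\cN_w\cap\{S(w)=S\}$ is preserved by adding edges across $S$. By Harris's inequality, as in~\eqref{eq:step3}, the probability that $\cN_w$ holds, $S(w)$ has parts of the stated size, and $\cE(S(w))$ holds is at most
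\[
(1+o(1))e^{-q\Lambda}\Pr[\cN_w].
\]
Take a labelling counted by $Z$, and choose each $w_i$ in the class labelled $i$. Then all three conditions hold, because the members of $\cC_w$ that define $S(w)$ have gap at most $2n^\zeta\le n^\sigma$. This gives $(1-o(1))(n/r)^r$ tuples for each labelling, and different labellings give different tuples.

It remains to bound $\Pr[\cN_w]$. Adding $U$ to the unconditioned graph changes gaps by at most $e_U$. So $\Pr[\cN_w]$ is at most the unconditional probability that $\cC_w$ has a member of gap at most $n^\sigma$. By symmetry we may place the $v_U+r$ prescribed vertices at random. They then lie in the core a.a.s., and must match one of its $r!$ labellings. Thus $\Pr[\cN_w]\le r!\,r^{-v_U-r}+o(1)$. Summing over $w$ proves the lemma.
\end{proof}

Apply the lemma with $Q=\{e\}$ and $U=e$. If $s=1$, apply it also with $U=K+e$, for each properly colored potential completion $K$. Permuting the colors of a partition shows that $r!\,N$ is at most the sum of the corresponding variables $Z$, provided $G$ has a core. Hence
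\begin{equation}\label{eq:mean}
\E\big[N\,\mathbf 1_{G\text{ has a core}}\big]\le(1+o(1))\frac{n^2p}{2r}(1+s\Lambda)e^{-\Lambda}=(1+o(1))\lambda_s.
\end{equation}

\subsection{Single edges are the only obstruction}

A \emph{chain} is a sequence of at most four distinct copies of $H$, each after the first sharing an edge with the union of its predecessors. It is \emph{tangled} if some member meets that union in a proper subgraph of itself with at least three vertices. Attaching a copy of $H$ along $J$ multiplies an expected count by $O(\kappa(H)/\kappa(J))$. This factor is always $O(\log n)$, and it is $O(n^{-g_0}\log n)$ at a tangled step. So the expected numbers of chains and of tangled chains in $G$ are at most $n^{2+o(1)}p$ and $n^{2-g_0+o(1)}p$. The same bounds hold if boundedly many further copies are attached along edges.

Let $L$ be a large constant. An edge inside $\Pi$ is \emph{thin} if it does not have more than $L$ pairwise edge-disjoint completions in $G$.

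\begin{lemma}\label{lem:thin}
A.a.s.\ the following hold for every near-optimal $\Pi$.
\begin{itemize}
\item[(i)] There are at most $n^{o(1)}$ thin edges.
\item[(ii)] The completions in $G$ of a thin edge are pairwise edge-disjoint.
\item[(iii)] No chain in $G$ contains two thin edges.
\item[(iv)] If $I'$ is a set of $k'$ edges inside $\Pi$, none thin, and $1\le k'\le n^\zeta$, then every set $T'$ of edges across $\Pi$ that meets all their completions in $G$ has $|T'|\ge4k'$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i)--(iii), let $U$ be, respectively, the thin edge, a tangled chain through it, or the chain through both thin edges. Add to $U$ a maximal edge-disjoint family of completions of each thin edge in question. By Lemma~\ref{lem:first}, the expected numbers of these configurations, on the event that $G$ has a core, are at most
\[
n^{2+o(1)}pe^{-\Lambda}=n^{o(1)},\qquad n^{2-g_0+o(1)}pe^{-\Lambda}=o(1),\qquad n^{2+o(1)}pe^{-2\Lambda}=o(1).
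\]

For (iv), start with any subgraph of $G$ with at most $5k'$ edges. As long as possible, add a copy of $H$ in $G$ that has at least two, but not all, of its edges in the current graph. Let $j=\lceil33/g_0\rceil k'$. As $\zeta$ is small, the expected number of ways to start and perform $j$ steps is at most
\[
n^{10k'}\big(O(k')^hn^{-g_0}\log n\big)^j\le n^{-k'}.
\]
So a.a.s.\ every such process stops with $O(k')$ edges. A union bound also shows that a.a.s.\ every set of $i\le n^{2\zeta}$ vertices spans $O(i)$ edges. Neither implicit constant depends on $L$.

Suppose that $|T'|<4k'$, and run the process from $I'\cup T'$. The final graph contains every completion in $G$ of every edge of $I'$. Since $H$ has minimum degree at least 2, both ends of each such edge have degree more than $L$ in the final graph. So $I'$ is spanned by $O(k'/L)$ vertices. This gives $k'=O(k'/L)$, a contradiction for large $L$.
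\end{proof}

\begin{lemma}\label{lem:equiv}
If $N^*\ge1$, then $\cP_s$ fails. The probability that $N=0$ and $\cP_s$ fails is $o(1)$.
\end{lemma}
\begin{proof}
Let $e$ be counted by $N^*$. Add it to the edges across $\Pi^*$, and delete one edge of its completion if it has one. The resulting graph is $H$-free, with at least $b(G)+1-s$ edges. It is not $r$-partite, since no optimal partition has $e$ across it. So $\cP_s$ fails.

Conversely, suppose that $N=0$ and $\cP_s$ fails. Take $F,\Pi,I,T,k$ as in Section~\ref{sec:finding}. By Proposition~\ref{prop:upper} with $\eps_0=\zeta/2$, we may assume that $k\le n^\zeta$. By~\eqref{eq:budget}, $\Pi$ is near-optimal and $|T|<(s+1)k$. The set $T$ meets every completion in $G$ of every edge of $I$. We may also assume the conclusions of Lemma~\ref{lem:thin}.

Each thin edge of $I$ has at least $s+1$ completions, and all these completions are disjoint by (ii) and (iii). For each thin edge, reserve $s+1$ edges of $T$ that lie in its completions. If $k'$ edges of $I$ are not thin, fewer than $(s+1)k'$ edges of $T$ remain unreserved. In particular $k'\ge1$.

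By (iii), the completions of any one edge that is not thin meet the completions of at most one thin edge. They therefore contain at most $s+1$ reserved edges. So fewer than $2(s+1)k'\le4k'$ edges of $T$ meet all completions of these $k'$ edges. This contradicts (iv).
\end{proof}

\subsection{The Poisson limit}

\begin{lemma}\label{lem:switch}
There is an event $\cA$, of probability $1-o(1)$, such that for every $j\ge0$,
\[
(1-o(1))\lambda_s\Pr[N^*=j,\ \cA]\le(j+1)\Pr[N^*=j+1].
\]
\end{lemma}
\begin{proof}
All completions here refer to $\Pi^*$. Call an edge $e$ inside $\Pi^*$ \emph{good} if
\begin{itemize}
\item it is not thin, and no chain in $G$ contains both $e$ and a thin edge;
\item it lies in no tangled chain in $G$;
\item every copy of $H$ in $G$ through $e$ has all its vertices in the core.
\end{itemize}
By (P1), (P3), (P4), Lemma~\ref{lem:thin}(i) and Markov's inequality, a.a.s.\ all but $n^{2-\Omega(1)}p$ edges inside $\Pi^*$ are good.

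For a fixed partition with parts of size $(1+o(1))n/r$, consider the copies of $H$ with exactly one edge inside it. Their expected number is $(1+o(1))n^2p\Lambda/2r$, and $\mu^2/\Delta=\Omega(n^2p)\gg n$. So Lemma~\ref{lem:janson} allows a union bound over all such partitions. Together with (P1) and (P3), this shows that a.a.s.
\begin{equation}\label{eq:forward}
\sum_{e\text{ good}}X(e,\Pi^*)^s\ge(1-o(1))\frac{n^2p}{2r}\Lambda^s.
\end{equation}
Let $\cA$ be the event that \eqref{eq:forward}, (P3) and (P4) hold.

Take $G\in\cA$ with $N^*=j$, and a good edge $e$. Its completions are pairwise edge-disjoint. Keep $s$ of them, which can be done in $X(e,\Pi^*)^s$ ways, and delete the edges of the others to obtain $G'$. We have deleted $n^{o(1)}$ edges between classes of the core. So the optimal partitions are unchanged, and $e$ is now counted by $N^*$.

We claim that any other edge $e'$ inside $\Pi^*$ loses at most one completion. Suppose that it loses two, which form copies $B_1\ne B_2$ of $H$ with $e'$. Each $B_i$ shares an edge with a copy $A_i$ formed by $e$ and one of its completions; if $A_1=A_2$, list this copy only once below. Note that $e'\notin A_1\cup A_2$. As the chain $A_1,A_2,B_2$ is not tangled, $B_2$ has exactly one edge in $A_1\cup A_2$. As $B_1,B_2,A_1$ is not tangled, $B_2$ has only $e'$ in common with $B_1$. Then $A_1,A_2,B_1,B_2$ is tangled, a contradiction.

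An edge $e'$ that loses a completion lies in a chain with $e$, so it was not thin. It retains at least $L>s$ completions. Hence $N^*(G')=j+1$.

Given $G'$, there are at most $j+1$ choices for $e$, and $e$ determines the completion that was kept. As in~\eqref{eq:reverse}, the possible graphs $G$ then have total probability at most $e^{\Lambda+o(1)}$ times that of $G'$. Comparing this with~\eqref{eq:forward} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
We may assume that $\lambda_s\to\lambda\in[0,\infty]$. If $\lambda=\infty$, Lemma~\ref{lem:switch} with $j=0$ gives $\Pr[N^*=0]\to0$, and Lemma~\ref{lem:equiv} finishes the proof.

Let $\lambda<\infty$. By~\eqref{eq:mean}, we may pass to a subsequence along which $N^*$ converges in distribution, to a law $(\pi_j)$ of mean at most $\lambda$. Lemma~\ref{lem:switch} gives $(j+1)\pi_{j+1}\ge\lambda\pi_j$ for all $j$. Therefore
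\[
\lambda\ge\sum_{j\ge0}(j+1)\pi_{j+1}\ge\lambda\sum_{j\ge0}\pi_j=\lambda.
\]
Equality holds in every term, so the limit law is Poisson with mean $\lambda$. By Fatou's lemma and~\eqref{eq:mean}, we then have $\E[(N-N^*)\mathbf 1_{G\text{ has a core}}]\to0$. Thus $N=N^*$ a.a.s., and Lemma~\ref{lem:equiv} yields $\Pr[G\in\cP_s]\to\pi_0=e^{-\lambda}$.
\end{proof}

\end{document}
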